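\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Strong formality of Calabi--Yau manifolds]
{Massey products and strong formality of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Calabi--Yau manifolds need not be strongly formal. In every dimension $n\ge 3$ there is a simply connected projective manifold with holonomy ${\rm SU}(n)$ on which three divisor classes have a nontrivial Aeppli--Bott--Chern--Massey product.

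In dimension three the examples include a rigid manifold and the general Schoen threefold.

We also characterize the strongly formal Calabi--Yau threefolds by the vanishing of a single tensor, which is always zero when $b_2\le 3$.
\end{abstract}

\maketitle

\section{Introduction}

The complex differential forms on a complex manifold $X$ make up a bigraded algebra $A(X)$ with two differentials $\partial$ and $\dbar$. Following Milivojevi\'c and Stelzig \cite{ms}, $X$ is called {\it strongly formal} if $A(X)$ can be joined to an algebra with zero differentials by a chain of homomorphisms inducing isomorphisms in Bott--Chern and Aeppli cohomology. The Aeppli--Bott--Chern--Massey products (ABC-Massey products) of Angella and Tomassini \cite{at} are obstructions to this property.

Every compact K\"ahler manifold is formal in the ordinary sense, by Deligne, Griffiths, Morgan and Sullivan \cite{dgms}. Complex tori, simply connected compact K\"ahler surfaces and smooth complete intersections of dimension at least two in projective space are even strongly formal (\cite{ms}, \cite{st2}). This does not extend to all simply connected projective manifolds:

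\begin{thm} (Placini, Stelzig, Zoller, \cite{psz})
Some threefold obtained from $\PP^3$ by successively blowing up points and lines carries a nontrivial ABC-Massey product.
\end{thm}

The examples of \cite{psz} do not have special holonomy. They left open whether Calabi--Yau manifolds and hyperk\"ahler manifolds are strongly formal; this question is recorded in \cite{sg}. The hyperk\"ahler case is the subject of a recent preprint of Contr\`o \cite{co}, which announces a positive answer. Here we settle the Calabi--Yau case.

By a {\it Calabi--Yau manifold} we mean a simply connected projective manifold of dimension $n\ge 3$ with trivial canonical bundle and with $h^{p,0}=0$ for $0<p<n$. Its Ricci-flat K\"ahler metrics have holonomy exactly ${\rm SU}(n)$, see \cite{be}. A {\it Schoen threefold} is a smooth complete intersection of two hypersurfaces of multidegrees $(1,3,0)$ and $(1,0,3)$ in $\PP^1\times\PP^2\times\PP^2$. Our main theorem is the following.

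\begin{thm} \label{main}
Each of the following carries a nontrivial ABC-Massey product of three divisor classes, and hence is not strongly formal:
\begin{enumerate}
\item for every $n\ge 3$, some Calabi--Yau manifold of dimension $n$;
\item some rigid Calabi--Yau threefold;
\item all Schoen threefolds in a dense open subset, of full measure, of their parameter space.
\end{enumerate}
\end{thm}

In dimension three we determine the whole obstruction. Let $X$ be a compact K\"ahler threefold with $b_1=h^{2,0}=0$, and put
\[
V=H^2(X,\C),\qquad K=\ker\big(\Sym^2V\to H^4(X,\C)\big).
\]
Choose closed $(1,1)$-forms $\omega(v)$ representing the classes $v\in V$, and $(1,1)$-forms $x_k$ with $dd^cx_k=k(\omega)$ for $k\in K$. Both choices are to be linear, and $k(\omega)$ is the form obtained by substituting the $\omega(v)$ into the quadratic polynomial $k$. We define
\[
\tau_X:\ \ker\big(K\otimes K\to\Sym^4V\big)\longrightarrow\C,\qquad
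\sum_i k_i\otimes k_i'\longmapsto\sum_i\int_X x_{k_i}\wedge k_i'(\omega).
\]
It does not depend on the choices (Lemma \ref{invariance}).

\begin{thm} \label{criterion}
Let $X$ be a compact K\"ahler threefold with $b_1=h^{2,0}=0$, for instance a Calabi--Yau threefold.

Then $X$ is strongly formal if and only if $\tau_X=0$. This is always the case if $b_2(X)\le 3$.
\end{thm}

Schoen threefolds have $b_2=19$. We do not determine the least value of $b_2$ for which a Calabi--Yau threefold can fail to be strongly formal.

Several ideas are borrowed. Our Massey products are logarithms of cross-ratios and are computed with Chern forms of small support, as in \cite{psz}. Taking sums and differences of disjoint cycles as their entries follows Mart\'in-Merch\'an's non-formal ${\rm G}_2$-manifold \cite{mm}. The new ingredient is a formula valid on fibre products over $\PP^1$ (Proposition \ref{formula}). The tensor $\tau_X$ and Theorem \ref{criterion}, including the bound $b_2\le3$, are modelled on the work of Crowley and Nordstr\"om \cite{cn} on the Bianchi--Massey tensor of $7$-manifolds. The use of Poincar\'e duality to remove higher obstructions is familiar from \cite{fm}.

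Sections \ref{masseysection}, \ref{freesection} and \ref{schoensection} collect known material on Massey products, double complexes and elliptic surfaces. Section \ref{rigidsection} shows the computation on the rigid example. Theorem \ref{main} is proved in Section \ref{generalsection}, and Theorem \ref{criterion} in Section \ref{criterionsection}.

\section{Strong formality and ABC-Massey products} \label{masseysection}

All manifolds are connected. A {\it double complex} is a $\Z^2$-graded complex vector space with anticommuting differentials $\partial$ and $\dbar$ of bidegrees $(1,0)$ and $(0,1)$. Negative bidegrees are allowed, and a single superscript denotes the total degree. We put $dd^c=\frac{i}{2\pi}\partial\dbar$, so that $dd^c\log|z|^2$ is the Dirac measure on $\C$. The Bott--Chern and Aeppli cohomologies are
\[
H_{BC}=\frac{\ker\partial\cap\ker\dbar}{\im dd^c},\qquad
H_A=\frac{\ker dd^c}{\im\partial+\im\dbar}.
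\]
A {\it quasi-isomorphism} is a map of double complexes inducing isomorphisms on both. For a compact K\"ahler manifold both are identified with de Rham cohomology by the $\partial\dbar$-lemma.

A {\it cbba} is a double complex with a unital, graded-commutative, bigraded algebra structure for which $\partial$ and $\dbar$ are derivations. Thus $X$ is strongly formal if $A(X)$ is joined by quasi-isomorphisms of cbbas to a cbba with zero differentials.

We write $a\equiv b$ if $a-b\in\im\partial+\im\dbar$. For elements of even degree in a cbba the Leibniz rule gives
\begin{equation} \label{parts}
a\cdot dd^cb\equiv dd^ca\cdot b.
\end{equation}

\begin{defn} (\cite{at})
Let $\alpha,\beta,\gamma\in H^{1,1}_{BC}(X)$ satisfy $\alpha\beta=\beta\gamma=0$. Denote representing forms by the same letters and write $\alpha\beta=dd^cx$ and $\beta\gamma=dd^cy$. The ABC-Massey product is
\[
\langle\alpha,\beta,\gamma\rangle=[x\gamma-\alpha y]\in
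H_A^{2,2}(X)\big/\big(\alpha H_A^{1,1}(X)+\gamma H_A^{1,1}(X)\big).
\]
\end{defn}

Our normalization differs from those of \cite{at} and \cite{psz} by a nonzero constant. The product is independent of the choices and is preserved by quasi-isomorphisms (\cite{ms}, Proposition 4.4), so it vanishes on a strongly formal manifold. As in \cite{psz}, we detect it by means of a fourth class; see also \cite{tw}.

\begin{lem} \label{detect}
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $\alpha,\beta,\gamma\in H^{1,1}(X)$ and $\delta\in H^{n-2,n-2}(X)$ satisfy
\begin{equation} \label{cyclic}
\alpha\beta=\beta\gamma=0,\qquad \gamma\delta=\delta\alpha=0.
\end{equation}
Then the number
\[
m(\alpha,\beta,\gamma,\delta)=\int_X(x\gamma-\alpha y)\,\delta
\]
depends only on the four classes. If it is nonzero, so is $\langle\alpha,\beta,\gamma\rangle$.
\end{lem}

\begin{proof}
Integration against $\delta$ is a linear form on $H_A^{2,2}(X)$ which depends only on the class of $\delta$. The forms $\alpha\delta$ and $\gamma\delta$ are $dd^c$-exact, so by (\ref{parts}) this linear form vanishes on $\alpha H_A^{1,1}(X)+\gamma H_A^{1,1}(X)$.
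\end{proof}

\section{Free double complexes} \label{freesection}

A double complex is a bigraded module over the exterior algebra on $\partial$ and $\dbar$. We call it {\it free} if it is a free module, that is, a direct sum of squares in the terminology of \cite{st1}. Its {\it socle} is $\ker\partial\cap\ker\dbar$. A map of double complexes which is injective on the socle is injective.

\begin{lem} \label{free}
\begin{enumerate}
\item A free double complex is an injective module. It has $H_{BC}=H_A=0$, and it is exact for $s\partial+t\dbar$ whenever $(s,t)\neq(0,0)$. Its tensor product with any double complex is free.
\item Every double complex is a direct sum $Q\oplus Z$ with $Q$ free and $\partial\dbar Z=0$.
\item Every double complex $Z$ embeds in a free double complex $F$ with the same socle. We have $\partial\dbar(F/Z)=0$. If the socle lies in degrees $\ge r$, then $F$ lies in degrees $\ge r-2$.
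\end{enumerate}
\end{lem}

\begin{proof}
The statements about cohomology in (1) are checked on a single square. The others hold for free modules over any finite-dimensional graded Hopf algebra.

For (2), a bigraded complement of $\ker\partial\dbar$ generates a free submodule $Q$ which contains $\im\partial\dbar$. It splits off by (1).

For (3), take a free $F$ whose socle $\partial\dbar F$ is identified with that of $Z$, and use (1) to extend this identification to a map $Z\to F$.
\end{proof}

If $X$ is compact K\"ahler, the $\partial\dbar$-lemma says that
\begin{equation} \label{hodge}
A(X)=\mathcal{H}\oplus A_0\quad\mbox{with $A_0$ free},
\end{equation}
where $\mathcal{H}$ is the space of harmonic forms and $A_0$ is its orthogonal complement (see \cite{dgms}, \S 5).

\section{Fibre products of rational elliptic surfaces} \label{schoensection}

Our rational elliptic surfaces $S\to\PP^1$ are relatively minimal and have a section. The fibres are then anticanonical divisors, and every component of a reducible fibre has self-intersection $-2$.

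\begin{prop} (Schoen, \cite{sc}) \label{schoen}
Let $S$ and $S'$ be rational elliptic surfaces. Suppose that over each common critical value both fibres are reducible and of multiplicative type. Then $S\times_{\PP^1}S'$ is smooth except for ordinary double points at the pairs of nodes of these fibres, and it has a projective small resolution $X$ with trivial canonical bundle.
\end{prop}

Such an $X$ is a Calabi--Yau threefold. Indeed, $X\to\PP^1$ has a section, so $\pi_1(X)$ is generated by the fundamental group of a smooth fibre $E\times E'$. The sections of $S'$ and $S$ embed the simply connected surfaces $S$ and $S'$ into $X$, and these contain $E$ and $E'$. Hence $X$ is simply connected. By Serre duality $h^{0,2}=h^{0,1}=0$.

Let $S_0$ be the rational elliptic surface
\[
y^2=x(x-1)(x-t^2).
\]
It has $\Delta=16\,t^4(1-t^2)^2$ and $c_4=16(t^4-t^2+1)$. So its singular fibres are of type $I_4$ over $0$ and $\infty$, and of type $I_2$ over $1$ and $-1$. Let $X_0$ be a projective small resolution of $S_0\times_{\PP^1}S_0$.

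\begin{lem} (Schoen, \cite{sc}) \label{rigid}
The threefold $X_0$ is rigid.
\end{lem}

\begin{proof}
A resolved fibre $I_r\times I_r$ has Euler number $2r^2$, so $X_0$ has Euler number $2(16+16+4+4)=80$. The generic fibre $E$ of $S_0$ has nonconstant $j$-invariant and Mordell--Weil rank $8-(3+3+1+1)=0$. Hence the Picard group of $E\times E$ over $\C(t)$ has rank $3$. The components of the fibres of $X_0$ span a group of rank $1+15+15+3+3=37$. Therefore $h^{1,1}=40$, and $2(h^{1,1}-h^{2,1})=80$ gives $h^1(T_{X_0})=h^{2,1}=0$.
\end{proof}

\section{Illustration: The rigid threefold} \label{rigidsection}

We go through the computation for $X_0$. It is a special case of Proposition \ref{formula}, where each step is justified.

Let $p:S_0\to\PP^1$ be the fibration and let $u,v:X_0\to S_0$ be the two projections. Put $(t_1,t_2,t_3,t_4)=(0,1,\infty,-1)$ and choose a component $D_i$ of the fibre over $t_i$. The classes
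\[
\alpha=u^*(D_1+D_2),\quad \beta=u^*(D_1-D_2),\quad
\gamma=v^*(D_3+D_4),\quad \delta=v^*(D_3-D_4)
\]
satisfy (\ref{cyclic}), because the $D_i$ lie in different fibres and have the same self-intersection.

Represent $D_i$ by a Chern form $\theta_i$ supported over a small disc around $t_i$, and solve $dd^cx=\theta_1^2-\theta_2^2$ on $S_0$. We do not need to know $x$, but only its integrals $h(t)$ over the fibres, since
\[
m(\alpha,\beta,\gamma,\delta)=\int_{S_0}(h\circ p)\,(\theta_3^2-\theta_4^2).
\]
On harmonic functions the measure $p_*\theta_i^2$ acts as $-2$ times evaluation at $t_i$ (Lemma \ref{mean}). We use this twice. For $i=1,2$ it shows that, away from the first two discs,
\[
h(t)=-2\log\Big|\frac{t}{t-1}\Big|^2+\mbox{constant}.
\]
For $i=3,4$ it then gives
\begin{equation} \label{logtwo}
m(\alpha,\beta,\gamma,\delta)=-2\,\big(h(\infty)-h(-1)\big)=8\log 2 .
\end{equation}

\section{The general case} \label{generalsection}

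Let $q:Y\to\PP^1$ be a surjective holomorphic map from a compact K\"ahler manifold of dimension $r\ge2$. Let $D$ be a divisor supported in the fibre over a point $t$, and let $U$ be a disc around $t$. The canonical meromorphic section $s$ of $\mathcal{O}(D)$ trivializes this bundle away from $q^{-1}(t)$. So there is a smooth Hermitian metric with $|s|=1$ outside a compact subset of $q^{-1}(U)$. By the Poincar\'e--Lelong formula its Chern form is
\begin{equation} \label{lelong}
\theta=[D]-dd^c\log|s|^2.
\end{equation}
It has compact support in $q^{-1}(U)$. We call it a {\it Chern form of $D$ over $U$}.

\begin{lem} \label{mean}
Let $\kappa$ be a closed $(r-2,r-2)$-form on $Y$ and let $h$ be a harmonic function on $U$. Then
\[
\int_Y(h\circ q)\,\theta^2\kappa=h(t)\,(D^2\cdot\kappa).
\]
\end{lem}

\begin{proof}
The form $\eta=(h\circ q)\,\theta\kappa$, extended by zero, is smooth on $Y$. It is $dd^c$-closed, since $\theta\kappa$ is closed and $h$ is harmonic. By (\ref{lelong}) we get $\int_Y\eta\,\theta=\int_D\eta$. On $D$ the function $h\circ q$ is the constant $h(t)$.
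\end{proof}

For four distinct points of $\PP^1$ we write
\[
\chi(t_1,t_2,t_3,t_4)=\frac{(t_3-t_1)(t_4-t_2)}{(t_3-t_2)(t_4-t_1)}.
\]

\begin{prop} \label{formula}
Let $S$, $Y$, $X$ be compact K\"ahler manifolds of dimensions $2$, $n-1$, $n$, where $n\ge3$. Let $p:S\to\PP^1$ and $q:Y\to\PP^1$ be surjective holomorphic maps, and let
\[
(u,v):X\longrightarrow S\times_{\PP^1}Y
\]
be a holomorphic map which is an isomorphism over the complement of a finite subset of $\PP^1$.

Let $t_1,\ldots,t_4\in\PP^1$ be distinct. Let $D_1,D_2$ be divisors on $S$ and $D_3,D_4$ divisors on $Y$, with $D_i$ supported over $t_i$. Let $\kappa$ be a closed $(n-3,n-3)$-form on $Y$, and suppose that
\[
D_1^2=D_2^2=a,\qquad D_3^2\cdot\kappa=D_4^2\cdot\kappa=b.
\]
Then the classes
\begin{gather*}
\alpha=u^*(D_1+D_2),\qquad \beta=u^*(D_1-D_2),\\
\gamma=v^*(D_3+D_4),\qquad \delta=v^*\big((D_3-D_4)\kappa\big)
\end{gather*}
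satisfy (\ref{cyclic}), and
\[
m(\alpha,\beta,\gamma,\delta)=ab\,\log|\chi(t_1,t_2,t_3,t_4)|^2 .
\]
\end{prop}

\begin{proof}
Choose a coordinate in which all $t_i$ are finite, and disjoint bounded discs $U_i\subset\C$ around them. Let $\theta_i$ be a Chern form of $D_i$ over $U_i$, and use the $\theta_i$ to represent the four classes.

The forms $\beta\gamma$ and $\delta\alpha$ vanish identically, because their factors have disjoint supports. Moreover $\alpha\beta=u^*\mu$ and $\gamma\delta=v^*\nu$, where
\[
\mu=\theta_1^2-\theta_2^2,\qquad \nu=(\theta_3^2-\theta_4^2)\kappa .
\]
These are forms of top degree on $S$ and on $Y$ with integral zero, hence exact. This proves (\ref{cyclic}). By the $\partial\dbar$-lemma there is a smooth $(1,1)$-form $x$ on $S$ with $dd^cx=\mu$. Taking $y=0$ we obtain
\[
m(\alpha,\beta,\gamma,\delta)=\int_Xu^*x\wedge v^*\nu .
\]

For a regular value $t$ of $p$ put $h(t)=\int_{p^{-1}(t)}x$. This function is bounded, since the smooth fibres all have the same K\"ahler area. Over the complement of a finite subset of $\PP^1$ the map $v$ is a proper submersion, whose fibre over $z\in Y$ is identified by $u$ with $p^{-1}(q(z))$. Finitely many fibres over $\PP^1$ form a set of measure zero. So Fubini's theorem gives
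\begin{equation} \label{fubini}
m(\alpha,\beta,\gamma,\delta)=\int_Y(h\circ q)\,\nu .
\end{equation}
For the same reason $h$ represents the current $p_*x$, and therefore $dd^ch=p_*\mu$ on $\PP^1$.

The signed measure $p_*\mu$ has compact support in $U_1\cup U_2$ and total mass zero. Its logarithmic potential
\[
g(w)=\int_{\C}\log|w-t|^2\,(p_*\mu)(t)
\]
is thus harmonic at infinity, and satisfies $dd^cg=p_*\mu$ on all of $\PP^1$. By Weyl's lemma $h-g$ is constant almost everywhere. As $\int_Y\nu=0$, we may replace $h$ by $g$ in (\ref{fubini}).

If $w\notin U_1\cup U_2$, the function $t\mapsto\log|w-t|^2$ is harmonic on $U_1$ and on $U_2$. Lemma \ref{mean}, applied on $S$, gives
\[
g(w)=a\log\Big|\frac{w-t_1}{w-t_2}\Big|^2 .
\]
In particular $g$ is harmonic on $U_3$ and on $U_4$. Lemma \ref{mean}, applied on $Y$, now turns (\ref{fubini}) into $b\,(g(t_3)-g(t_4))$, which is the asserted value.
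\end{proof}

To pass from one Schoen threefold to the general one we need to know how $m$ varies in a family.

\begin{lem} \label{analytic}
Let $\mathcal{X}\to P$ be a smooth projective family of Calabi--Yau threefolds over a simply connected complex manifold. Let $\alpha,\beta,\gamma,\delta$ be locally constant classes of degree two on the fibres $X_z$ which satisfy (\ref{cyclic}). Then $m(\alpha,\beta,\gamma,\delta)$ is a real analytic function of $z\in P$.
\end{lem}

\begin{proof}
The classes have type $(1,1)$ on every fibre since $h^{2,0}=0$, so the function is defined. We may assume that $P$ is a small ball and that $\mathcal{X}\subset\PP^N\times P$. Give $\mathcal{X}$ the induced real analytic K\"ahler metric. Horizontal lifts of radial segments yield a real analytic trivialization of the family. The Laplacians $\Delta_z$ of the fibres then form a real analytic family of operators between fixed Sobolev spaces, and so do $\partial_z^*$ and $\dbar_z^*$.

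The kernels of the $\Delta_z$ have constant dimension. So, locally in $z$, a fixed small circle around $0$ encloses no other eigenvalue. The harmonic projectors and the Green operators $G_z$ are contour integrals of the resolvent over this circle, and hence are real analytic in $z$. The same is therefore true of the harmonic representatives $\alpha_z,\ldots,\delta_z$.

By the K\"ahler identities we may take
\[
x_z=c\,\partial_z^*\dbar_z^*G_z^2(\alpha_z\beta_z),\qquad
y_z=c\,\partial_z^*\dbar_z^*G_z^2(\beta_z\gamma_z)
\]
with a universal constant $c$. Multiplication and integration are continuous on Sobolev spaces of large order, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{detect} it suffices in each case to find classes with $m\neq0$, of which the first three are divisor classes.

(1) We use the quotient construction of Borcea \cite{bo} and Voisin \cite{vo}, in the higher-dimensional form of \cite{ch}. Put $(t_1,t_2,t_3,t_4)=(0,1,2,3)$. The fibres of $S_0$ over $t_1$ and $t_2$ are reducible, and those over $t_3$ and $t_4$ are smooth.

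Let $C\to\PP^1$ be the double cover branched at $t_3$ and $t_4$, with ramification points $c_3$ and $c_4$. The surface $T=S_0\times_{\PP^1}C$ is the double cover of $S_0$ branched along a smooth member of $|-2K_{S_0}|$, so it is a K3 surface. The covering involution acts by $-1$ on its holomorphic $2$-form, because $S_0$ is rational.

Let $W\to\PP^{n-2}$ be the double cover branched along a smooth divisor of degree $2n-2$, and let $R\subset W$ be the ramification divisor. The canonical bundle of $W$ is trivial. The direct image of $\mathcal{O}_W$ is $\mathcal{O}\oplus\mathcal{O}(1-n)$, so the holomorphic forms on $W$ are spanned by $1$ and an anti-invariant volume form. The manifold $W$ is an elliptic curve for $n=3$ and is simply connected for $n\ge4$.

On each of $W\times T$ and $W\times C$ consider the product of the two covering involutions. Its fixed locus is smooth of codimension two. After blowing up this locus, the fixed locus of the involution is the exceptional divisor. The quotients of the two blow-ups are therefore projective manifolds. We call them $X$ and $Y$; they have dimensions $n$ and $n-1$.

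We check that $X$ is a Calabi--Yau manifold. The invariant holomorphic forms on $W\times T$ are spanned by $1$ and the volume form, so $h^{p,0}(X)=0$ for $0<p<n$. On the blow-up the volume form has a simple zero along the exceptional divisor and no other zero. Hence it descends to a nowhere vanishing form on $X$. By \cite{ar}, the quotient of a simply connected manifold by a properly discontinuous group is simply connected if the group is generated by elements having fixed points. For $n\ge4$ this applies directly to the involution of the blow-up. For $n=3$ it applies to the universal cover, a blow-up of $\C\times T$. There the group is generated by the lifts of the involution. These act on $\C$ by $z\mapsto\lambda-z$, so they all have fixed points.

The projection to $T$ induces $u:X\to S_0$, and the projection to $C$ induces $q:Y\to\PP^1$. The map $W\times T\to W\times C$ is a submersion over $c_3$ and $c_4$, and the first centre of blowing up is the inverse image of the second. So this map induces $v:X\to Y$. The map $(u,v):X\to S_0\times_{\PP^1}Y$ is an isomorphism over $\PP^1\setminus\{t_3,t_4\}$, since after the \'etale base change to $C\setminus\{c_3,c_4\}$ it becomes the identity of an open subset of $W\times T$.

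Let $D_1$ and $D_2$ be components of the fibres of $S_0$ over $t_1$ and $t_2$, so that $a=-2$. For $i=3,4$ let $W_i$ be the strict transform of $W\times\{c_i\}$, and let $D_i$ be its image in $Y$. Then $W_i\cong W$ has normal bundle $\mathcal{O}(-R)$, and it is the pull-back of $D_i$ under the quotient map, which has degree two. Let $\eta$ be the pull-back to $Y$ of a Fubini--Study form in the hyperplane class of $\PP^{n-2}$, and put $\kappa=\eta^{n-3}$. Since $R$ maps isomorphically onto a divisor of degree $2n-2$, we have
\[
D_3^2\cdot\kappa=D_4^2\cdot\kappa=-\tfrac12(2n-2)=1-n .
\]
As $\chi(0,1,2,3)=4/3$, Proposition \ref{formula} gives
\[
m(\alpha,\beta,\gamma,\delta)=4(n-1)\log\tfrac43\neq0 .
\]

(2) The threefold $X_0$ is rigid by Lemma \ref{rigid}. Apply Proposition \ref{formula} with $S=Y=S_0$, $\kappa=1$ and the divisors of Section \ref{rigidsection}. Here $a=b=-2$ and $\chi(0,1,\infty,-1)=2$, which proves (\ref{logtwo}).

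(3) Take two triangles in $\PP^2$ which meet transversally in nine points. The total space $S\subset\PP^1\times\PP^2$ of their pencil is a rational elliptic surface with reducible fibres over $t_1=0$ and $t_2=\infty$. Let $Y$ be the same surface, with the fibration composed with an automorphism $\sigma$ of $\PP^1$. It has reducible fibres over $t_3=\sigma(0)$ and $t_4=\sigma(\infty)$. Choose $\sigma$ so that $S$ and $Y$ have no common critical value and $|t_3|\neq|t_4|$. Then $S\times_{\PP^1}Y$ is a Schoen threefold, and it is Calabi--Yau by Section \ref{schoensection}. Proposition \ref{formula}, applied to components of these four fibres, gives $m=4\log|t_3/t_4|^2\neq0$.

The pairs of equations which define a Schoen threefold form a Zariski open subset of a vector space, and so a connected manifold. Transport the four classes over its universal cover. The relations (\ref{cyclic}) are topological and persist, and the classes remain divisor classes since $h^{2,0}=0$. By Lemma \ref{analytic}, $m$ is a real analytic function on the universal cover, and it is not identically zero. Its zero set is therefore closed and of measure zero. The image of the complement is the required open set.
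\end{proof}

\section{The criterion for threefolds} \label{criterionsection}

The tensor $\tau$ makes sense for any cbba $B$. Put $V=H^{1,1}_{BC}(B)$ and $K=\ker(\Sym^2V\to H^{2,2}_{BC}(B))$, and choose $\omega$ and $x$ as in the introduction. If $\sum k_ik_i'=0$ in $\Sym^4V$, then $\sum x_{k_i}k_i'(\omega)$ is $dd^c$-closed. We denote its class in $H_A^{3,3}(B)$ by $\tau_B(\sum k_i\otimes k_i')$.

\begin{lem} \label{invariance}
The map $\tau_B$ is independent of the choices and natural in $B$. It vanishes on antisymmetric tensors, and it is zero if the differentials of $B$ are zero.
\end{lem}

\begin{proof}
By (\ref{parts}) we have $x_k\,k'(\omega)\equiv k(\omega)\,x_{k'}$, which gives the vanishing on antisymmetric tensors. If $x_k$ is changed by a $dd^c$-closed element $e$, then $x_k\,k'(\omega)$ changes by $e\,dd^cx_{k'}\equiv0$. So the choice of $x$ is irrelevant.

Any other choice of representatives is $\omega+dd^cf$ with a linear map $f:V\to B^{0,0}$. Put $\omega_t=\omega+t\,dd^cf$. For a polynomial $P$ in a basis $(v_j)$ of $V$ put
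\[
\dot P_t=\sum_jf(v_j)\,\frac{\partial P}{\partial v_j}(\omega_t),
\qquad\mbox{so that}\qquad
\frac{d}{dt}P(\omega_t)=dd^c\dot P_t .
\]
The elements $x_k^t=x_k+\int_0^t\dot k_s\,ds$ are polynomial in $t$ and satisfy $dd^cx_k^t=k(\omega_t)$. By (\ref{parts}),
\[
\frac{d}{dt}\sum_ix^t_{k_i}\,k_i'(\omega_t)\equiv
\sum_i\big(\dot k_{i,t}\,k_i'(\omega_t)+k_i(\omega_t)\,\dot k'_{i,t}\big).
\]
The right side is $\dot P_t$ for $P=\sum k_ik_i'=0$. This proves the independence, and naturality follows from it. If the differentials are zero we may take $x=0$.
\end{proof}

From now on $X$ is a compact K\"ahler threefold with $b_1=h^{2,0}=0$ and $\tau_X=0$. We write $A=A(X)$ and $H=H^*(X,\C)$. Our aim is a cbba with quasi-isomorphisms to both $A$ and $H$. We denote by $\Lambda$ the free graded-commutative algebra, and by $\Lambda^j$ its part of word length $j$.

Let $M_1$ be the free graded-commutative algebra on $V$, on $H^3$, and on symbols $\xi_k$, $\partial\xi_k$, $\dbar\xi_k$ of bidegrees $(1,1)$, $(2,1)$, $(1,2)$ depending linearly on $k\in K$. It becomes a cbba if we declare $V$ and $H^3$ closed and put $dd^c\xi_k=k$. There are two maps of cbbas
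\[
A\stackrel{\varphi}{\longleftarrow}M_1\stackrel{\psi}{\longrightarrow}H .
\]
The map $\varphi$ sends $v\in V$ to $\omega(v)$, a class in $H^3$ to its harmonic representative, and $\xi_k$ to $x_k$. The map $\psi$ is the identity on $V$ and $H^3$ and sends $\xi_k$ to zero.

By hard Lefschetz, $H$ is generated by $V$ and $H^3$. Fix a bigraded subspace $\tilde H\subset\Lambda(V\oplus H^3)$ which $\psi$ maps isomorphically onto $H$. For $h\in\tilde H$ the form $\varphi(h)$ is closed and represents $\psi(h)$. So both $\varphi$ and $\psi$ restrict to quasi-isomorphisms of double complexes on $\tilde H$.

\begin{defn}
Let $M\supset M_1$ be a cbba of the form $\C\oplus M^+$, with $M^+$ in degrees $\ge2$, together with extensions of $\varphi$ and $\psi$ to maps of cbbas. Put $I=\ker\psi$, so that $M=\tilde H\oplus I$. We call $M$ admissible if the following hold.
\begin{enumerate}
\item[(a)] $I=Q\oplus Z$, where $Q$ is free, $\partial\dbar Z=0$, $Z$ lies in degrees $\ge4$, and $s\partial+t\dbar$ is injective on $Z^4$ for all $(s,t)\neq(0,0)$.
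\item[(b)] $\int_X\varphi(c)=0$ for every $dd^c$-closed $c\in I^{3,3}$.
\end{enumerate}
\end{defn}

\begin{lem} \label{start}
The forms $x_k$ can be chosen so that $M_1$ is admissible.
\end{lem}

\begin{proof}
Let $(k_j)$ be a basis of $K$ and write $\xi_j=\xi_{k_j}$. For a polynomial $P$ in $V$ and the $\xi_j$, let $P_j$ and $P_{jl}$ be its partial derivatives with respect to the $\xi_j$.

The $\xi_j$ generate a free double complex $Q_0\subset I$, which contains $K$ and all elements of $I$ of degree $\le3$. An element of $M_1^4$ is a quadratic polynomial $P$, and
\[
(s\partial+t\dbar)P=\sum_jP_j\cdot(s\,\partial\xi_j+t\,\dbar\xi_j).
\]
For $(s,t)\ne(0,0)$ this vanishes only if $P\in\Sym^2V$. So the kernel of $s\partial+t\dbar$ on $I^4$ is $K\subset Q_0$. Splitting off $Q_0$ and applying Lemma \ref{free}(2) to a complement gives (a).

Now let $c\in I^{3,3}$ be $dd^c$-closed. The products of $H^3$ with $\partial\xi_j$ or $\dbar\xi_j$ are $\equiv0$, and $\partial\xi_j\,\dbar\xi_l\equiv-\xi_j\,\partial\dbar\xi_l$. For the purpose of (b) we may therefore assume that $c$ is the sum of a cubic polynomial $P$ and an element of $\Lambda^2H^3$. Then
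\[
0=dd^cP=\sum_jP_j\,k_j+\frac{i}{2\pi}\sum_{j,l}P_{jl}\,\partial\xi_j\,\dbar\xi_l .
\]
Hence all $P_{jl}$ vanish, and
\[
c=c_0+\sum_j\xi_jq_j,\qquad c_0\in\Lambda(V\oplus H^3),\quad
q_j\in\Sym^2V,\quad\sum_jk_jq_j=0 .
\]
We have $\int_X\varphi(c_0)=\int_X\psi(c)=0$. So (b) holds provided that the linear form
\[
\ell(k\otimes q)=\int_Xx_k\,q(\omega)
\]
vanishes on $L=\ker(K\otimes\Sym^2V\to\Sym^4V)$.

Since $\tau_X=0$, it vanishes on $L\cap(K\otimes K)$. Thus $\ell|_L$ factors through the image of $L$ in $K\otimes H^4$. Extend it to all of $K\otimes H^4$. By Poincar\'e duality the extension has the form $k\otimes y\mapsto\int_Xe(k)\,y$ for a linear map $e:K\to V$. Replacing $x_k$ by $x_k-\omega(e(k))$ makes $\ell|_L$ zero.
\end{proof}

\begin{lem} \label{step}
Every admissible $M$ is contained in an admissible $M'$, compatibly with $\varphi$ and $\psi$, in such a way that $I$ lies in a free subcomplex of $I'=\ker(\psi:M'\to H)$.
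\end{lem}

\begin{proof}
By (a) the socle of $Z$ lies in degrees $\ge5$. Lemma \ref{free}(3) embeds $Z$ in a free double complex $F$ lying in degrees $\ge3$, and $G=F/Z$ satisfies $\partial\dbar G=0$. Put
\[
M'=M\otimes_{\Lambda Z}\Lambda F .
\]
As an algebra this is $M\otimes\Lambda G$. Word length in $G$ defines an increasing filtration by subcomplexes $N_j$, with $N_j/N_{j-1}\cong M\otimes\Lambda^jG$.

{\it Extension of the maps.} We extend $\psi$ by zero on $F$. For $z\in Z$ and $h\in\tilde H$ the product $zh$ is a $dd^c$-closed element of $I$, so $\int_X\varphi(z)\varphi(h)=0$ by (b). The component of $\varphi(z)$ in the summand $A_0$ of (\ref{hodge}) is $dd^c$-closed, hence $\equiv0$, and does not contribute to this integral. By Poincar\'e duality the harmonic component of $\varphi(z)$ is therefore zero. Thus $\varphi(Z)\subset A_0$. As $A_0$ is injective, $\varphi|_Z$ extends to $F$, and this extends $\varphi$ to $M'$.

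We are still free to add to $\varphi|_F$ any map of bigraded vector spaces
\begin{equation} \label{freedom}
\varepsilon:\ \bar G=G/(\partial G+\dbar G)\longrightarrow\mathcal{H}.
\end{equation}

{\it Condition (a).} The free subcomplex $Q\oplus F$ of $I'$ contains $I$ and is a direct summand. A complement is isomorphic to $M'/(M+F)$, which lies in degrees $\ge5$. So (a) holds for $M'$ by Lemma \ref{free}(2).

{\it Condition (b).} We first note that $D=s\partial+t\dbar$ is injective on $G^3=F^3$ for $(s,t)\neq(0,0)$. Indeed, let $y\in F^3$ with $Dy\in Z^4$. Since $D^2=0$, condition (a) for $M$ gives $Dy=0$. Hence $y\in DF^2=0$.

Let $c\in(I')^{3,3}$ be $dd^c$-closed. For reasons of degree $c\in N_2$, and its image in $N_2/N_1$ lies in the exterior square of $G^3$. Suppose that this image is nonzero. Write it as $\sum c_{jl}\,y_jy_l$, with linearly independent $y_j\in G^3$ and an invertible antisymmetric matrix $(c_{jl})$. Applying $\partial\dbar$ gives
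\[
\sum_{j,l}c_{jl}\,\partial y_j\cdot\dbar y_l=0\quad\mbox{in }\Sym^2G^4 .
\]
So the tensor $\sum c_{jl}\,\partial y_j\otimes\dbar y_l$ is antisymmetric. The families $(\partial y_j)$ and $(\dbar y_j)$ are each linearly independent, so they must span the same subspace. Then $\partial^{-1}\dbar$ is an endomorphism of the span of the $y_j$. An eigenvector is killed by some $\dbar-\lambda\partial$, a contradiction. Hence $c\in N_1$.

Let $\tilde H^+$ be the part of $\tilde H$ of positive degree. Then
\[
N_1/(M+F)\cong M^+\otimes G=(\tilde H^+\otimes G)\oplus(Q\otimes G)\oplus(Z\otimes G).
\]
The third summand lies in degrees $\ge7$. The second is free, so the component of $c$ in it is $\equiv0$. After changing $c$ by an element of $\partial N_1+\dbar N_1$, which does not affect $\int_X\varphi(c)$, we may assume that $c$ lies in the subcomplex
\[
E=(Q\oplus F)+\tilde H^+\cdot F .
\]
None of these reductions depends on the choice of $\varphi$.

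The complex $E$ is an extension of $\tilde H^+\otimes G$ by the free complex $Q\oplus F$. Hence $H_A(E)\cong\tilde H^+\otimes\bar G$, and $\int_X\varphi$ induces a linear form $\rho$ on $(\tilde H^+\otimes\bar G)^{3,3}$. Only $\bar G^3$ and $\bar G^4$ occur in this space. If we modify $\varphi$ by a map (\ref{freedom}) which is zero outside the degrees $3$ and $4$, then $\rho(h\otimes g)$ changes by $\int_X\varphi(h)\,\varepsilon(g)$. By Poincar\'e duality we can choose $\varepsilon$ so that $\rho$ becomes zero. This gives (b) for $M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $X$ is strongly formal, then $\tau_X=0$ by Lemma \ref{invariance}.

Conversely, let $\tau_X=0$. Lemmas \ref{start} and \ref{step} produce admissible cbbas $M_1\subset M_2\subset\cdots$. Let $M$ be their union. The kernel $I$ of $\psi:M\to H$ is an increasing union of free subcomplexes, so $H_{BC}(I)=H_A(I)=0$. Hence the inclusion of $\tilde H$ into $M=\tilde H\oplus I$ is a quasi-isomorphism. The restrictions of $\varphi$ and $\psi$ to $\tilde H$ are quasi-isomorphisms, and so both maps of cbbas
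\[
A(X)\stackrel{\varphi}{\longleftarrow}M\stackrel{\psi}{\longrightarrow}H
\]
are quasi-isomorphisms. Thus $X$ is strongly formal.

Finally let $b_2\le3$. As $\tau_X$ vanishes on antisymmetric tensors, it is enough to show that $\Sym^2K\to\Sym^4V$ is injective. By hard Lefschetz $\Sym^2V\to H^4$ is onto, so $\dim K=b_2(b_2-1)/2$. For $b_2\le2$ this is at most one, and injectivity is clear.

Let $b_2=3$, and suppose that the kernel contains a nonzero element. An element of $\Sym^2K$ of rank one or two is a product of two nonzero elements of $K$, and cannot map to zero in a polynomial ring. So the rank is three, and $K$ has a basis with $k_1k_3=k_2^2$. By unique factorization $k_1=gv^2$, $k_2=gvw$ and $k_3=gw^2$ for homogeneous polynomials $g$, $v$, $w$. The $k_i$ are linearly independent quadrics, so $g$ is constant and $v,w$ are linearly independent elements of $V$. Then $v^2=vw=w^2=0$ in $H^4$. Thus $v$ and $w$ span an isotropic plane for the form $(y,y')\mapsto\int_Xy\,y'\,\eta$ on $V$, where $\eta$ is a K\"ahler class. This is impossible, since that form is nondegenerate by hard Lefschetz and $\dim V=3$.
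\end{proof}

\end{document}
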